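# Sharp thresholds in the local stability criterion for convolution-dominated matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a convolution-dominated matrix on $\mathbb Z^d$ is bounded below on $\ell^p$ if certain finite submatrices are bounded below by more than an explicit threshold. He expected that his constant $2(5+2^{1-p})^{1/p}$ for $d=1$ was not optimal. We show that, for every $1\le p\le\infty$, the asymptotically optimal constant is
$$\kappa_p=\int_0^\infty\frac{dz}{\|(1,z)\|_p\,\|(1,z)\|_q},\qquad \frac1p+\frac1q=1 .$$
We also determine the optimal threshold in every dimension, up to factors depending only on $p$. Its leading coefficient grows like $d^{1/p-1/2}$ for $p<2$ and like $\sqrt{\log d}$ for $2\le p<\infty$.

## 1. Introduction

### 1.1 Setting

For a complex matrix $A=(a(i,j))_{i,j\in\mathbb Z^d}$ put
$$h(k)=\sup_i|a(i,i-k)|,\qquad \|A\|_{\mathcal C}=\sum_k h(k).$$
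We always assume $\|A\|_{\mathcal C}<\infty$. We say that $A$ has *range at most $s$* if $h(k)=0$ for $|k|_\infty>s$. The matrix is *$\ell^p$-stable* if
$$\nu_p(A):=\inf\{\|Ax\|_p:\|x\|_p=1\}>0 .$$
Let $\chi_n^N$ be multiplication by the indicator of $n+(-N,N)^d$. The local stability bound is
$$\alpha_{p,N}(A)=\inf_{n\in N\mathbb Z^d}\ \inf\{\|\chi_n^{2N}Ax\|_p:\ x=\chi_n^Nx,\ \|x\|_p=1\}.$$
Throughout, $q$ is conjugate to $p$, and $c_p,C_p$ are positive constants that depend only on $p$ and may change from line to line.

### 1.2 Known results

Sun [1, Theorems 2.1 and 3.1] proved that $A$ is $\ell^p$-stable if and only if, for some $N$,
$$\alpha_{p,N}(A)>2(5+2^{1-p})^{d/p}\,\delta_N(A),\qquad 
\delta_N(A)=\inf_{0\le s\le N}\Big(\sum_{|k|_\infty\ge s}h(k)+\frac{ds}N\|A\|_{\mathcal C}\Big).\tag{1}$$
He showed that the order $1/N$ is optimal for band matrices and left the constant open. Cheng, Jiang and Sun [2] gave an $\ell^2$ version on graphs.

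A parallel literature compares $\nu_p(A)$ with the lower bounds of $A$ on *all* translates of a window. The difference is called the truncation penalty; see Lindner–Seidel [3] and Špakula–Willett [4] for early estimates.

- Chandler-Wilde, Chonchaiya and Lindner [5] found the sharp penalty $2(h(1)+h(-1))\sin\frac{\pi}{2n+2}$ for tridiagonal matrices on $\ell^2(\mathbb Z)$ and windows of $n$ points.
- Chandler-Wilde, Lindner and Seifert [6] extended this method to countable abelian groups. They note that their optimisation of the cut-off is specific to $p=2$.
- Penalties of order $1/N$ in other geometries are due to Hege–Moscolari–Teufel [7] and Wittig [8]. Unbounded operators are treated in [9].

These arguments estimate the commutator of $A$ with a cut-off $w$. The standard estimate, one diagonal at a time, gives the penalty
$$\sum_k h(k)\,\|w(\cdot+k)-w\|_p/\|w\|_p .\tag{2}$$
For $p=2$, range $tN$ and a product of cosines, this is $O(\sqrt d\,t\,\|A\|_{\mathcal C})$. I know of no better dependence on $d$ in the literature, and no choice of $w$ improves it within (2); see Remark 9.

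### 1.3 New results

For $0<t\le1$ define
$$\Theta_{p,d}(t)=\sup\{\alpha_{p,N}(A):\ N\ge1,\ \nu_p(A)=0,\ \|A\|_{\mathcal C}\le1,\ A\text{ has range at most }tN\}.$$
This is the optimal threshold: it is the least $\Theta$ such that $\alpha_{p,N}(A)>\Theta\|A\|_{\mathcal C}$ implies stability whenever $A$ has range at most $tN$.

**Theorem 1 (the sharp constant).** Let $d=1$, $1\le p\le\infty$ and $N\ge1$.

(a) Every $A$ satisfies
$$2^{|1/p-1/q|}\,\nu_p(A)\ \ge\ \alpha_{p,N}(A)-\sum_k h(k)\min\{e^{\kappa_p|k|/N}-1,\ 3\}.$$

(b) There is a real, $N$-periodic, tridiagonal $A$ with $\|A\|_{\mathcal C}\le1$, $\nu_p(A)=0$ and
$$\alpha_{p,N}(A)\ge \frac{\kappa_p\,e^{-7\kappa_p/N}}{N+3}.$$

(c) Let $K_p\le2$ be the $\ell^p$-length of a quarter of the unit circle of $(\mathbb R^2,\|\cdot\|_p)$. Every $A$ satisfies
$$\nu_p(A)\ge\alpha_{p,N}(A)-K_p\,\delta_N(A).$$
For $p=1$ and $p=2$, the values $K_1=2$ and $K_2=\pi/2$ are the least constants with which criterion (1) is valid for all $N$.

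Parts (a) and (b), the latter with $N=\lceil1/t\rceil$, give
$$\Theta_{p,1}(t)=\kappa_p\,t+O(t^2).$$
Clearly $\kappa_p=\kappa_q$, and Hölder's inequality gives $\kappa_p\le\pi/2$.

| $p$ | $1$ | $2$ | $\infty$ |
|---|---|---|---|
| Sun's constant | $12$ | $\sqrt{22}$ | $2$ |
| $\kappa_p$ | $2\log2$ | $\pi/2$ | $2\log 2$ |

At $p=2$ the value agrees asymptotically with [5]. The main new point is the case $p\neq2$, where the optimal cut-offs form a partition of unity in the *dual* exponent. Part (c) is a simple complement that uses the usual kind of partition.

For the second theorem put
$$D_p(d)=\begin{cases}d^{1/p-1/2},&1\le p<2,\\ \sqrt{\log(2d)},&2\le p<\infty,\end{cases}
\qquad
\Omega_{p,d}(t)=\begin{cases}\min\{1,\ D_p(d)\,t+d\,t^2\},&p<\infty,\\ \min\{1,t\},&p=\infty.\end{cases}$$

**Theorem 2 (the sharp dependence on dimension).** Let $1\le p\le\infty$ and $d\ge1$.

(a) For all $A$ and $N$,
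$$\nu_p(A)\ \ge\ \alpha_{p,N}(A)-C_p\sum_k h(k)\,\Omega_{p,d}(|k|_\infty/N).$$

(b) For all $0<t\le1$,
$$c_p\,\Omega_{p,d}(t)\le\Theta_{p,d}(t)\le C_p\,\Omega_{p,d}(t).$$

This removes the factor exponential in $d$ from (1). It also improves on (2), even in Hilbert space: for $1<p<\infty$ we have $\Omega_{p,d}(t)=o(\sqrt d\,t)$ when $d\to\infty$ and $\sqrt d\,t\to0$.

The proof of (a) does not use the row cut-off $\chi_n^{2N}$, and the examples for (b) work on every translate of the cube. So $\Omega_{p,d}$ is also the optimal order of the truncation penalty for sliding cubes.

Each of Theorems 1(a), 1(c) and 2(a) is a necessary and sufficient criterion: $A$ is stable if and only if the right-hand side is positive for some $N$. Indeed, $\alpha_{p,N}(A)\ge\nu_p(A)-\sum_{|k|_\infty>N}h(k)$, and the subtracted terms tend to $0$ as $N\to\infty$.

We do not optimise $C_p$. For $d=1$ and $p\ne1,2$, we only show that the best constant in (1) valid for all $N$ simultaneously lies between $\max\{\kappa_p,2^{1/p}\}$ and $K_p$.

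## 2. A localisation inequality

The following is the usual averaged commutator argument, as in the IMS localisation formula and in [1, 4, 5]. We allow cut-offs whose total size $\rho$ is not constant.

**Lemma 3.** Let $Y$ be $\mathbb Z$ or $\mathbb R^d$. For $j\in\mathbb Z^d$ let $\Phi(j)$ be a function in $L^p(Y)$, with $\rho(j)=\|\Phi(j)\|_p$ bounded. Suppose that for each $y\in Y$ the set $\{j:\Phi(j)(y)\ne0\}$ lies in a cube $n+(-N,N)^d$ with $n\in N\mathbb Z^d$. For $x\in\ell^p$ put
$$(\mathcal Ex)(i)=\sum_k a(i,i-k)\,x(i-k)\,\big(\Phi(i-k)-\Phi(i)\big)\in L^p(Y).$$
Then
$$\alpha_{p,N}(A)\|\rho x\|_p\le\|\rho Ax\|_p+\|\mathcal Ex\|_{\ell^p(L^p)}.$$

*Proof.* Let $x_y(j)=\Phi(j)(y)x(j)$. Then $\alpha_{p,N}(A)\|x_y\|_p\le\|Ax_y\|_p$, and
$$(Ax_y)(i)=\Phi(i)(y)\,(Ax)(i)+(\mathcal Ex)(i)(y).$$
Take $L^p$ norms in $y$ and use the triangle inequality. ∎

## 3. Proof of Theorem 1

### 3.1 Two dual circles

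Write $\kappa=\kappa_p$ and $n_r(z)=\|(1,z)\|_r$. Define $z:[0,1)\to[0,\infty)$ by
$$\int_0^{z(u)}\frac{d\zeta}{n_p(\zeta)n_q(\zeta)}=\kappa u .$$
Then $z'=\kappa\, n_p(z)n_q(z)$. The substitution $\zeta\mapsto1/\zeta$ shows that $z(1-u)=1/z(u)$. For $r\in\{p,q\}$ define functions of $u$ by
$$(\xi_r,\eta_r)=\frac{(1,z)}{n_r(z)},\qquad X=\frac{n_q(z)}{n_p(z)} .$$
They extend continuously to $[0,1]$. The point $(\xi_r,\eta_r)$ moves from $(1,0)$ to $(0,1)$ along the $\ell^r$ unit circle, and $(\xi_p,\eta_p)=X\cdot(\xi_q,\eta_q)$.

Since $X(1-u)=X(u)$, the function $X$ extends to an even, continuous, $1$-periodic function on $\mathbb R$. Comparison of norms on $\mathbb R^2$ gives
$$\max X/\min X\le2^{|1/p-1/q|}\le2.\tag{3}$$

Direct differentiation gives $\frac d{dz}(\xi_r,\eta_r)=n_r^{-2}(-\eta_r^{r-1},\xi_r^{r-1})$. For $r=\infty$, the last vector is to be read as $(0,1)$ if $z<1$ and as $(-1,0)$ if $z>1$. Hence, for almost every $u$,
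$$(\xi_q,\eta_q)'=\frac\kappa X\,(-\eta_q^{q-1},\xi_q^{q-1}),\qquad
(\xi_p,\eta_p)'=\kappa X\,(-\eta_p^{p-1},\xi_p^{p-1}).\tag{4}$$

### 3.2 Proof of (a)

Let $(e_n)$ be the unit vectors of $\ell^p(\mathbb Z)$. Define a Lipschitz curve by
$$\Psi(n+u)=\xi_q(u)e_n+\eta_q(u)e_{n+1},\qquad n\in\mathbb Z,\ 0\le u\le1.$$
Its $n$th coordinate vanishes outside $(n-1,n+1)$, and $\|\Psi\|_p=1/X$. Since $\|(\eta_q^{q-1},\xi_q^{q-1})\|_p=1$, (4) gives $\|\Psi'\|_p=\kappa/X$ almost everywhere. In particular $|(1/X)'|\le\kappa/X$, so
$$X(u)/X(v)\le e^{\kappa|u-v|}\qquad(u,v\in\mathbb R).\tag{5}$$
Integrating $\|\Psi'\|_p$ with the help of (5) gives the first bound below, and (3) gives the second:
$$\|\Psi(u)-\Psi(v)\|_p\le\min\{e^{\kappa|u-v|}-1,\ 3\}\,\|\Psi(v)\|_p .$$

Apply Lemma 3 with $\Phi(j)=\Psi(j/N)$, and let $\varepsilon$ be the sum in (a). Young's inequality gives $\|\mathcal Ex\|\le\varepsilon\|\rho x\|_p$. Therefore
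$$(\alpha_{p,N}(A)-\varepsilon)\|\rho x\|_p\le\|\rho Ax\|_p,$$
and (3) finishes the proof. ∎

### 3.3 Proof of (b)

The same weight $X$ satisfies a Hardy inequality with the matching constant.

**Lemma 4.** The operator $Tg(u)=X(u)\int_0^u g(v)X(v)^{-1}dv$ has norm at most $1/\kappa$ on $L^p(0,1)$.

*Proof.* We use Schur's test. The transpose is $T^*f(v)=X(v)^{-1}\int_v^1Xf$. By (4),
$$T(\xi_q^{q-1})=\frac{X\eta_q}\kappa=\frac{\eta_p}\kappa,\qquad 
T^*(\eta_p^{p-1})=\frac{\xi_p}{\kappa X}=\frac{\xi_q}\kappa .$$
For $p=\infty$ the first identity gives $T1\le1/\kappa$. For $p=1$ the second gives $T^*1\le1/\kappa$. This settles both endpoints.

For $1<p<\infty$ let $g_0=\xi_q^{q-1}$, so that $g_0^{p-1}=\xi_q$. Hölder's inequality gives $|Tg|^p\le(Tg_0)^{p-1}\,T(|g|^p/\xi_q)$. Thus
$$\int_0^1|Tg|^p\le\kappa^{1-p}\int_0^1\frac{|g|^p}{\xi_q}\,T^*(\eta_p^{p-1})=\kappa^{-p}\int_0^1|g|^p .\qquad∎$$

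Put $X_j=X(j/N)$ and
$$(By)(i)=\frac{X_i}2\Big(\frac{y(i+1)}{X_{i+1}}-\frac{y(i-1)}{X_{i-1}}\Big).$$
This matrix is real, tridiagonal and $N$-periodic, and $\|B\|_{\mathcal C}\le e^{\kappa/N}$ by (5). It annihilates the positive periodic sequence $(X_j)$. Hence $\nu_p(B)=0$; for $p<\infty$, test on long truncations of that sequence.

Set $M=e^{6\kappa/N}(N+3)/\kappa$. We show that $\alpha_{p,N}(B)\ge1/M$, so that $A=e^{-\kappa/N}B$ proves (b).

By periodicity it suffices to consider $y$ supported in $\{1,\dots,2N-1\}$. The row cut-off does not change $g=By$. Telescoping gives
$$y(j)=2X_j\sum_{0\le i<j,\ j-i\text{ odd}}\frac{g(i)}{X_i}\qquad(1\le j\le N).\tag{6}$$

For $0\le i\le N+1$ let $I_i=[\frac i{N+3},\frac{i+2}{N+3})\subset[0,1)$. For $0\le j\le N$, the interval $[\frac j{N+3},\frac{j+3}{N+3}]$ contains $j/N$, $I_j$ and $I_{j+1}$. By (5), $X$ is therefore within a factor $e^{3\kappa/N}$ of $X_j$ on $I_j\cup I_{j+1}$.

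Fix a parity. Let $G=|g(i)|$ on $I_i$ for each $i\in[0,N-1]$ of that parity, and $G=0$ elsewhere. If $j\in[1,N]$ has the other parity and $u\in I_{j+1}$, then the intervals $I_i$ with $i<j$ lie to the left of $u$. So (6) gives
$$|y(j)|\le e^{6\kappa/N}(N+3)\,TG(u).$$
The intervals of one parity are disjoint and have equal length. Apply Lemma 4 and combine the two parities to get
$$\|y\|_{\ell^p\{1,\dots,N\}}\le M\|g\|_{\ell^p\{0,\dots,N-1\}} .$$
Since $X_{2N-j}=X_j$, reflection gives
$$\|y\|_{\ell^p\{N,\dots,2N-1\}}\le M\|g\|_{\ell^p\{N+1,\dots,2N\}}.$$
The two sets of rows are disjoint, so $\|y\|_p\le M\|g\|_p$. ∎

### 3.4 Proof of (c)

Now let $\Psi$ move from $e_n$ to $e_{n+1}$, during the time interval $[n,n+1]$, along the positive quarter of the $\ell^p$ unit circle at constant speed $K_p$. The arc is monotone, so $2^{1/p}\le K_p\le2$.

Nonnegative unit vectors are at distance at most $2^{1/p}$. Hence $\|\Psi(u)-\Psi(v)\|_p\le K_p\min\{|u-v|,1\}$. Lemma 3, with $\Phi(j)=\Psi(j/N)$ and $\rho=1$, gives
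$$\alpha_{p,N}(A)-\nu_p(A)\le K_p\sum_kh(k)\min\{|k|/N,1\}\le K_p\,\delta_N(A).$$

For $N\ge2$ the matrices in (b) have $\delta_N\le1/N$. So any constant valid in (1) is at least $\kappa_p$. The unstable matrix $(Ay)(i)=y(i)-y(i-1)$ has $\alpha_{p,1}=2^{1/p}$ and $\delta_1=1$, so the constant is also at least $2^{1/p}$. These lower bounds equal $K_p$ for $p=2$ and $p=1$ respectively. ∎

## 4. Proof of Theorem 2(a)

We construct a cut-off adapted to the directions in which $A$ couples lattice points. We then estimate the first-order commutator terms of all diagonals together.

We use Prékopa's theorem [10]: integrating a log-concave function over some of its variables gives a log-concave function of the others. In Lemmas 5 and 6, $1\le p<\infty$.

### 4.1 A Gaussian confined to a cube

The radius in the next lemma does not depend on $d$.

**Lemma 5.** Let $\Sigma$ be a real positive definite $d\times d$ matrix with diagonal entries at most $2$. Let $F\ne\{0\}$ be an invariant subspace on which $\Sigma\le\tau I$, where $\tau\ge1$. Put $R=2\sqrt{\log(4\tau^p)}$. There is $w\in C_c^2(F)$ with $\|w\|_{L^p(F)}=1$ that vanishes unless $|y|_\infty<R+1$ and satisfies
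$$\|\partial_v^jw\|_p\le\big(11\,|\Sigma^{-1/2}v|_2\big)^j\qquad(v\in F,\ j=1,2).$$

*Proof.* Let $\varphi(x)=(1-u^3)_+^4$ with $u=(|x|-R)_+$. This function is even, log-concave and $C^2$, and it equals $1$ on $[-R,R]$. Where $\varphi>0$, the function $V=-\log\varphi$ satisfies
$$|V'|=\frac{12u^2}{1-u^3}\le12\varphi^{-1/4},\qquad 
0\le V''=\frac{12(2u+u^4)}{(1-u^3)^2}\le36\,\varphi^{-1/2}\,\mathbf 1_{\{|x|>R\}}.\tag{7}$$
For $y\in F$ define
$$w(y)=Z\exp\Big(-\frac{\langle\Sigma^{-1}y,y\rangle}{2p}\Big)\prod_{i=1}^d\varphi(y_i),$$
where $Z$ makes $\mathbb P=w^p\,dy$ a probability measure. Write $\mathbb E$ for its expectation, and write $w=e^{-U}$ on $\{w>0\}$.

*Step 1. We show that $\|V''(y_i)\|_{L^p(\mathbb P)}\le36/\tau$ for each $i$.*

We may assume that $y_i$ is not identically zero on $F$. Let $\gamma$ be the Gaussian probability measure on $F$ with density proportional to $e^{-\langle\Sigma^{-1}y,y\rangle/2}$. Since $F$ is invariant, the covariance of $\gamma$ is at most $\Sigma$. So the law $\gamma_i$ of $y_i$ under $\gamma$ has variance at most $2$, and
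$$\gamma_i(|x|>R)\le2e^{-R^2/4}=\tfrac12\tau^{-p}.$$

Under $\gamma$ we can write $y=y_ib+y'$, where $b$ is a fixed vector and $y'$ is a centred Gaussian vector independent of $y_i$. Let $g(x)$ be the average over $y'$ of $\prod_{j\ne i}\varphi(xb_j+y_j')^p$. The function $g$ is even and positive near $0$, and it is log-concave by Prékopa's theorem. Hence it is nonincreasing in $|x|$.

The law of $y_i$ under $\mathbb P$ is proportional to $g\varphi^p\,d\gamma_i$. By (7),
$$\mathbb E\,V''(y_i)^p\le36^p\,\frac{\int_{|x|>R}g\,d\gamma_i}{\int_{|x|\le R}g\,d\gamma_i}
\le36^p\,\frac{\gamma_i(|x|>R)}{\gamma_i(|x|\le R)}\le\Big(\frac{36}\tau\Big)^p .$$

*Step 2. The derivative bounds.*

Put $\sigma=|\Sigma^{-1/2}v|_2$, so that $|v|_2^2\le\tau\sigma^2$. We have $\partial_v^2U=\sigma^2/p+\sum_iv_i^2V''(y_i)$. By Step 1,
$$\|\partial_v^2U\|_{L^p(\mathbb P)}\le37\sigma^2.$$
Integrate the derivative $\partial_v$ of $\operatorname{sgn}(\partial_vU)|\partial_vU|^{2p-1}w^p$ over the bounded convex set $\{w>0\}$. This gives
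$$p\,\mathbb E|\partial_vU|^{2p}=(2p-1)\,\mathbb E\big(|\partial_vU|^{2p-2}\,\partial_v^2U\big).$$
The boundary term vanishes and both sides are finite, because (7) gives $\partial_vU=O(w^{-1/4})$ and $\partial_v^2U=O(w^{-1/2})$. Hölder's inequality now yields
$$\|\partial_vU\|_{L^{2p}(\mathbb P)}^2\le2\|\partial_v^2U\|_{L^p(\mathbb P)}\le74\sigma^2.$$
Finally, $\partial_vw=-w\,\partial_vU$ and $\partial_v^2w=w\,((\partial_vU)^2-\partial_v^2U)$. So $\|\partial_vw\|_p\le\sqrt{74}\,\sigma$ and $\|\partial_v^2w\|_p\le111\sigma^2$. ∎

### 4.2 The adapted cut-off

**Lemma 6.** Let $(u_k)$ be a finite family in $[-1,1]^d$, with weights $\mu_k>0$ of sum $1$. There is $w\in C_c^2(\mathbb R^d)$ with $\|w\|_p=1$, vanishing outside $(-\frac12,\frac12)^d$, such that
$$\|\partial_v^jw\|_p\le C_p|v|_2^j\qquad(v\in\mathbb R^d,\ j=1,2),\tag{8}$$
and, for all complex numbers $f_k$,
$$\Big\|\sum_k\mu_kf_k\,\partial_{u_k}w\Big\|_p\le C_pD_p(d)\Big(\sum_k\mu_k|f_k|^p\Big)^{1/p}.\tag{9}$$

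*Proof.* Let $\Sigma=I+\sum_k\mu_ku_ku_k^T$. Its diagonal entries are at most $2$, and its spectrum lies in $[1,1+d]$.

Put $\tau_l=\exp(4^l-1)$, and let $L$ be the largest integer with $\tau_L\le1+d$. Then $4^L\le1+\log(1+d)$. For $0\le l\le L$ let $F_l$ be the spectral subspace of $\Sigma$ for $[\tau_l,\tau_{l+1})$, and let $P_l$ be the orthogonal projection onto it. We omit indices with $F_l=\{0\}$.

Lemma 5 with $\tau=\tau_{l+1}$ gives a function $w_l$ on $F_l$ that vanishes unless $|y|_\infty<6\sqrt p\,2^l$. Define
$$\sigma_l=\min\{4^l,\,2^{(l+L)/2}\},\qquad w(y)=Z\prod_l w_l(72\sqrt p\,\sigma_lP_ly),$$
where $Z$ makes $\|w\|_p=1$. If $w(y)\ne0$, then
$$|y|_\infty\le\sum_l|P_ly|_\infty\le\frac1{12}\sum_{l=0}^L\big(2^{-l}+2^{(l-L)/2}\big)<\frac12 .$$
By Leibniz's rule and Fubini's theorem, for $j=1,2$,
$$\|\partial_v^jw\|_p\le(792\sqrt p\,[v])^j,\qquad\text{where }[v]=\sum_l\sigma_l\,|\Sigma^{-1/2}P_lv|_2 .$$
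Since $[v]\le|v|_2\sum_{l\ge0}4^l\tau_l^{-1/2}$, this proves (8).

For (9) we may assume that the $f_k$ are real and $\|f\|_{L^p(\mu)}=1$. We must bound $[v]$ for $v=\sum_k\mu_kf_ku_k$. Given a Euclidean unit vector $\omega$, put $\psi_k=\langle\Sigma^{-1/2}P_lu_k,\omega\rangle$. Since $\sum_k\mu_ku_ku_k^T\le\Sigma$ and $|u_k|_2\le\sqrt d$,
$$\|\psi\|_{L^2(\mu)}\le1,\qquad\|\psi\|_{L^\infty(\mu)}\le(d/\tau_l)^{1/2}.$$
Moreover $|\langle\Sigma^{-1/2}P_lv,\omega\rangle|\le\|\psi\|_{L^q(\mu)}$.

If $p\ge2$, then $\|\psi\|_{L^q(\mu)}\le1$. Hence
$$[v]\le\sum_{l=0}^L2^{(l+L)/2}\le4\cdot2^L\le C_pD_p(d).$$
If $p<2$, then $\|\psi\|_{L^q(\mu)}\le\|\psi\|_{L^2(\mu)}^{2/q}\|\psi\|_{L^\infty(\mu)}^{1-2/q}\le(d/\tau_l)^{1/p-1/2}$. Hence
$$[v]\le d^{1/p-1/2}\sum_{l\ge0}4^l\,\tau_l^{1/2-1/p}\le C_pD_p(d).\qquad∎$$

### 4.3 The commutator estimate

We apply Lemma 3 with $\Phi(j)=w(\cdot-j/N)$, where $\|w\|_p=1$ and $w$ vanishes outside $(-\frac12,\frac12)^d$. The support hypothesis holds because every open cube of side $N$ lies in some $n+(-N,N)^d$ with $n\in N\mathbb Z^d$. Here $\rho=1$, so it suffices to bound $\mathcal E$. By translation invariance,
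$$\|(\mathcal Ex)(i)\|_p=\Big\|\sum_ka(i,i-k)\,x(i-k)\,\big(w(\cdot+k/N)-w\big)\Big\|_p .$$
Write $t_k=|k|_\infty/N$.

For $p=\infty$ take $w(y)=(1-2|y|_\infty)_+$. Then $\|w(\cdot+k/N)-w\|_\infty\le2\min\{1,t_k\}$, which gives the result.

For $p<\infty$ consider the finite set
$$J=\{k\ne0:\ h(k)>0,\ \Omega_{p,d}(t_k)<1\}.$$
Put $H=\sum_{k\in J}h(k)t_k$. Take $w$ from Lemma 6 with $u_k=k/|k|_\infty$ and $\mu_k=h(k)t_k/H$ for $k\in J$. If $J$ is empty, take any $w$ provided by that lemma.

Since $\|w(\cdot+k/N)-w\|_p\le2$, the terms with $k\notin J$ contribute at most
$$2\sum_{k\notin J}h(k)\,\Omega_{p,d}(t_k)\,\|x\|_p$$
to $\|\mathcal Ex\|$. For $k\in J$, Taylor's formula and (8) give
$$w(\cdot+k/N)-w=t_k\,\partial_{u_k}w+r_k,\qquad\|r_k\|_p\le C_p\,d\,t_k^2 .$$
The remainders contribute at most $C_p\sum_{k\in J}h(k)\,d\,t_k^2\,\|x\|_p$.

The linear terms in row $i$ sum to $H\sum_{k\in J}\mu_kf_k(i)\,\partial_{u_k}w$, where $f_k(i)=a(i,i-k)x(i-k)/h(k)$. We have $\|f_k\|_{\ell^p}\le\|x\|_p$. By (9), these terms contribute at most
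$$C_pD_p(d)\,H\Big(\sum_i\sum_{k\in J}\mu_k|f_k(i)|^p\Big)^{1/p}\le C_pD_p(d)\sum_{k\in J}h(k)t_k\,\|x\|_p .$$
Adding the three contributions proves Theorem 2(a). The upper bound in Theorem 2(b) follows because $\Omega_{p,d}$ is nondecreasing. ∎

**Remark 7 (irregular index sets).** The proof also applies to matrices indexed by relatively separated sets $\Lambda,\Lambda'\subset\mathbb R^d$, as in [1, Theorem 3.1]. Let $A^{(k)}$ consist of the entries with $\lambda-\lambda'\in k+[-\frac12,\frac12)^d$, and let $h(k)$ be the supremum of their moduli. By Schur's test, $|A^{(k)}|$ has norm at most $R_ph(k)$, where $R_p=R(\Lambda)^{1/p}R(\Lambda')^{1/q}$ in the notation of [1].

Replacing $\lambda-\lambda'$ by $k$ in $w(\cdot+(\lambda-\lambda')/N)$ changes that function by at most $C_p\sqrt d/N$ in $L^p$. The argument above, with $f_k=A^{(k)}x/h(k)$, then gives
$$\nu_p(A)\ge\alpha_{p,N}(A)-C_pR_p\sum_kh(k)\big(\Omega_{p,d}(|k|_\infty/N)+\sqrt d/N\big).$$

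## 5. The lower bound in Theorem 2(b)

Take $s=2d$ and $N=\lceil s/t\rceil$, so that $t/2\le s/N\le t$. The function $\Theta_{p,d}$ is nondecreasing, and $\Omega_{p,d}(t/2)\ge\Omega_{p,d}(t)/4$. So we may assume $t=s/N$.

All matrices below have range at most $s\le N$, so the row cut-off has no effect. Call a vector *local* if it is supported in an integer translate of the open cube of radius $N$. Write $\Theta=\Theta_{p,d}(t)$ and
$$\Delta_vy(j)=y(j+sv)-y(j).$$
Each basic operator below is translation invariant, has finite range and annihilates constants. It is therefore unstable; for $p<\infty$, test on indicators of large cubes.

### 5.1 The terms $t$ and $dt^2$

Let $n=\lceil2/t\rceil\le3/t$. On its supporting cube, a local $y$ equals $-\sum_{l=0}^{n-1}(\Delta_{e_1}y)(\cdot+lse_1)$. The matrix $\frac12\Delta_{e_1}$ therefore shows that $\Theta\ge t/6$. This settles $p=\infty$, and also $d\le2$. From now on $p<\infty$ and $d\ge3$.

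Let $Py(j)=2^{-d}\sum_{\epsilon\in\{\pm1\}^d}y(j+s\epsilon)$, and let $\chi$ be the indicator of a cube of radius $N$. The matrix $\chi P\chi$ is a tensor product of $d$ matrices. Each factor is half the adjacency matrix of a disjoint union of paths with at most $n$ vertices. Thus
$$\|\chi P\chi\|_{2\to2}\le\cos^d\frac\pi{n+1}\le\cos^d\frac{\pi t}4\le e^{-dt^2/4}.$$
The norms on $\ell^1$ and $\ell^\infty$ are at most $1$. By the Riesz–Thorin theorem,
$$\|\chi P\chi\|_{p\to p}\le \exp\Big(-\frac{dt^2}{2\max\{p,q\}}\Big).$$
The matrix $\frac12(I-P)$ now shows that
$$\Theta\ge c_p\min\{1,dt^2\}\qquad(1<p<\infty).\tag{10}$$

### 5.2 A Poincaré inequality

Let $r=\lfloor\log_2(d-1)\rfloor\ge1$, so that $d/2\le2^r\le d-1$. Index the first $2^r$ coordinates by $\{\pm1\}^r$. We use two families of vectors $v_1,\dots,v_m$, which vanish in the remaining coordinates. Each comes with a parameter $b$.

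- **Walsh family:** all products $\epsilon\mapsto\prod_{i\in S}\epsilon_i$ with $S\subset\{1,\dots,r\}$. Here $m=2^r$ and $b=\sqrt m$.
- **Rademacher family:** the functions $\epsilon\mapsto\epsilon_i$. Here $m=b=r$.

In both cases
$$\Big|\sum_iz_iv_i\Big|_\infty\ge\frac bm\,|z|_1\qquad(z\in\mathbb R^m).\tag{11}$$
For the Rademacher family this is an equality. For the Walsh family, orthogonality shows that the left side is at least $|z|_2\ge|z|_1/\sqrt m$.

Put $M=2m$ and $v_{m+i}=-v_i$.

**Lemma 8.** For either family, every local $y$ on $\mathbb Z^{d-1}$ or $\mathbb Z^d$ satisfies
$$\Big\|\frac1M\sum_{i=1}^M|\Delta_{v_i}y|\Big\|_p\ge\lambda\|y\|_p,\qquad\lambda=\frac{\min\{1,bt\}}{18p}.$$

*Proof.* Let $f=|y|^p$. Consider a coset of the lattice generated by $sv_1,\dots,sv_m$ that contains a point $j_0$ of the support of $f$. Write its points as $j_0+s\sum_{i\le m} z_iv_i$ with $z\in\mathbb Z^m$.

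On the support, (11) gives $|z|_1\le2m/(bt)$. So at each point of the support, at least $m/2$ indices $i$ satisfy $|z_i|\le4/(bt)$.

A line in direction $i$ has at most $1+8/(bt)$ points with $|z_i|\le4/(bt)$. On that line, $\max f\le\frac12\sum|\Delta_{v_i}f|$. Summing over lines, directions and cosets gives
$$\frac m2\|f\|_1\le\frac12\Big(1+\frac8{bt}\Big)\sum_{i=1}^m\|\Delta_{v_i}f\|_1 .$$
Next use $\big||a|^p-|a'|^p\big|\le p|a-a'|(|a|^{p-1}+|a'|^{p-1})$, followed by Hölder's inequality:
$$\sum_{i=1}^m\|\Delta_{v_i}f\|_1\le p\sum_j|y(j)|^{p-1}\sum_{i=1}^M|\Delta_{v_i}y(j)|\le p\,\|y\|_p^{p-1}\Big\|\sum_{i=1}^M|\Delta_{v_i}y|\Big\|_p .$$
Since $(1+8/(bt))^{-1}\ge\min\{1,bt\}/9$, the two estimates prove the lemma. ∎

**Remark 9.** Let $h$ equal $1/M$ at the points $sv_i$ of the Walsh family and $0$ elsewhere. By Lemma 8, the penalty (2) is at least $c_p\min\{1,\sqrt d\,t\}$ for every local cut-off $w$. So for $1<p<\infty$, Theorem 2(a) cannot be obtained from (2).

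### 5.3 From rectangular systems to square matrices

Let $B$ have columns indexed by $\mathbb Z^{d-1}\times\{1,\dots,m_1\}$ and rows indexed by $\mathbb Z^{d-1}\times\{1,\dots,m_2\}$, where $m_1\le m_2\le s$. Suppose that $B$ is unstable, has range at most $s$ and satisfies $\|B\|_{\mathcal C}\le5$. Suppose also that $\|By\|_p\ge\beta\|y\|_p$ for local $y$.

Extend $B$ to $\mathbb Z^d$ by sending the unit vector at $(j,l)$ to itself if $l\le0$, and to the unit vector at $(j,l+m_2-m_1)$ if $l>m_1$. The extension is the direct sum of $B$ and an isometry. It is unstable, has range at most $s$ and has $\mathcal C$-norm at most $7$. Therefore
$$\Theta\ge\min\{1,\beta\}/7.\tag{12}$$

### 5.4 The case $1\le p<2$

Use the Walsh family, with $m_1=1$, $m_2=M\le2d$ and
$$By=\big(M^{-1}\Delta_{v_i}y\big)_{i=1}^M .$$
Then $\|B\|_{\mathcal C}\le2$. Jensen's inequality and Lemma 8 give $\|By\|_p\ge M^{1/p-1}\lambda\|y\|_p$ for local $y$. By (12),
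$$\Theta\ge c_p\,d^{1/p-1}\min\{1,\sqrt d\,t\}.$$

For $p=1$ this finishes the proof, since $\Omega_{1,d}(t)\le2\min\{1,\sqrt d\,t\}$. For $1<p<2$ it gives $\Theta\ge c_pD_p(d)\,t$ when $t\le d^{-1/2}$. Together with (10), this proves the lower bound for all $t$.

### 5.5 The case $2\le p<\infty$

Use the Rademacher family, with $m_1=M=2r$ and $m_2=2M\le2d$. Let $\zeta$ be a primitive $M$th root of unity. For $y=(y_1,\dots,y_M)$ let $y_*=M^{-1}\sum_ly_l$, and define
$$Qy=(y_*,\dots,y_*),\qquad (Gy)_l=\frac1M\sum_{i=1}^M\zeta^{li}\Delta_{v_i}y_l,\qquad By=(y-Qy,\ Gy).$$
The matrix $Q$ has $2M-1$ nonzero diagonals, with entries $1/M$. Thus $\|I-Q\|_{\mathcal C}\le3$. Also $\|G\|_{\mathcal C}\le2$, so $\|B\|_{\mathcal C}\le5$.

Since $p\ge2$, Parseval's identity gives, at every point of $\mathbb Z^{d-1}$,
$$\Big(\frac1M\sum_l|(GQy)_l|^p\Big)^{1/p}\ge\frac1M\Big(\sum_i|\Delta_{v_i}y_*|^2\Big)^{1/2}\ge M^{-1/2}\cdot\frac1M\sum_i|\Delta_{v_i}y_*| .$$
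For local $y$, Lemma 8 therefore gives $\|GQy\|_p\ge\beta_0\|Qy\|_p$, where $\beta_0=\lambda/\sqrt M\le1$. Consequently
$$\beta_0\|y\|_p\le\|y-Qy\|_p+\|GQy\|_p\le3\|y-Qy\|_p+\|Gy\|_p\le4\|By\|_p .$$
By (12), $\Theta\ge c_p\,r^{-1/2}\min\{1,rt\}$.

If $t\le d^{-1/2}$, then $rt\le2$, and hence $\Theta\ge c_p\sqrt{\log(2d)}\,t$. Together with (10), this proves the lower bound for all $t$ and completes the proof of Theorem 2. ∎

## References

1. Q. Sun, *Stability criterion for convolution-dominated infinite matrices*, Proc. Amer. Math. Soc. 138 (2010), 3933–3943; arXiv:0907.3954.
2. C. Cheng, Y. Jiang and Q. Sun, *Spatially distributed sampling and reconstruction*, arXiv:1511.08541.
3. M. Lindner and M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014); arXiv:1401.1300.
4. J. Špakula and R. Willett, *A metric approach to limit operators*, Trans. Amer. Math. Soc. 369 (2017).
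5. S. N. Chandler-Wilde, R. Chonchaiya and M. Lindner, *On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators*, J. Spectr. Theory 14 (2024), 719–804.
6. S. N. Chandler-Wilde, M. Lindner and C. Seifert, *Localisation of pseudospectra on discrete groups*, arXiv:2607.29354.
7. P. Hege, M. Moscolari and S. Teufel, *Computing the spectrum and pseudospectrum of infinite-volume operators from local patches*, arXiv:2403.19055.
8. M. Wittig, *Spectral and pseudospectral approximation of finite-interaction-range operators in doubling metric measure spaces*, arXiv:2608.03526.
9. A. Buchinger, M. Lindner and M. Wittig, *Localizing spectra and pseudospectra of a class of unbounded operators on Hilbert space*, arXiv:2611.34335.
10. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.
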